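\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\def\ev{{\rm ev}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large\sc Purity of generic Hankel determinantal rings}
\footnotetext{Mathematics Subject Classification. Primary 13C40, 13N10; Secondary 13A50, 14M12, 14M15, 14N07.}
\footnotetext{{\em Key Words and Phrases}: Hankel matrix, pure subring, differential operator, $D$-simplicity, coordinate section, secant variety.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Conca, Mostafazadehfard, Singh and Varbaro asked whether every Hankel determinantal ring is a pure subring of a polynomial ring. The answer is shown to be negative. Let $R$ be defined by the maximal minors of the $t\times n$ generic Hankel matrix, $t\leq n$, over a field of characteristic zero. If $t\geq 3$ and $t+n\geq 8$, then $R$ is not a simple module over its differential operators, hence is not pure in any regular ring. If $t\leq 2$ or $t=n=3$, then $R$ is a direct summand of a polynomial ring. This decides every size except $3\times 4$, and in particular all square sizes.
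\end{abstract}

\section*{Introduction}

In characteristic zero, the rings defined by the minors of a generic or generic symmetric matrix are rings of invariants of classical groups. They are therefore direct summands of polynomial rings, which accounts for many of their good properties. The minors of a generic Hankel matrix define the secant varieties of a rational normal curve, and their rings share a number of these properties. They are normal Cohen--Macaulay domains (\cite{Eisenbud}, \cite{Watanabe}), with rational singularities in characteristic zero (\cite{CMSV}, see also \cite{RS}). In positive characteristic they are $F$-pure (\cite{CMSV}), and their strong $F$-regularity is the subject of \cite{SZ}.

This led Conca, Mostafazadehfard, Singh and Varbaro to ask whether every Hankel determinantal ring is a pure subring of a polynomial ring (\cite[Question 2.4]{CMSV}). They showed that, for minors of size at least $3$, the embedding given by the secant parametrization is not pure (\cite[Proposition 2.2]{CMSV}). The difficulty lies in excluding all other embeddings.

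The present work answers the question in the negative. In characteristic zero, the maximal minors of the $t\times n$ Hankel matrix, with $3\leq t\leq n$ and $t+n\geq 8$, never define a pure subring of a regular ring (Theorem~\ref{main}). The smallest instances are the sizes $3\times 5$ and $4\times 4$. Among the remaining sizes, only $3\times 4$ is left undecided.

The approach has points in common with the work of Cunha, Mostafazadehfard, Ramos and Simis \cite{CMRS}. There, the derivatives of the Hankel determinant are read as sums along anti-diagonals, differential questions are decided by degenerating to coordinate sections, and Pl\"ucker relations supply equations of integral dependence. Here a device like the last gives the pure $3\times 3$ case. Analogues of the first two are applied to the symbol of an unknown differential operator in place of the Hessian.

Section~\ref{prelim} recalls the obstruction to be used. By an argument of Smith \cite{Smith}, a graded pure subring of a regular ring has enough differential operators of negative degree to carry any nonzero element to $1$. The absence of such operators was established for the cubic cone in \cite{BGG} and for cones over certain del Pezzo surfaces by Mallory \cite{Mallory}, the latter through Hsiao's criterion \cite{Hsiao}. That criterion concerns cones over smooth projective varieties, whereas the secant varieties at hand are singular.

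Section~\ref{pure} treats the pure cases, and Section~\ref{negative} the matrices with three or four rows. With three rows, the symbol of an invariant operator of negative degree yields a plane curve that meets a conic too often. With four rows, it yields a Laurent polynomial violating an inequality among three valuations. That inequality is proved in the Appendix, again by coordinate sections.

Section~\ref{consequences} assembles the main theorem. It then carries the negative conclusion over to secant varieties of Veronese varieties and to the isolated symplectic singularities $\mathcal Y(d)$ of \cite{BBFJLS}, for $d\geq 6$.

\section{Preliminaries}\label{prelim}

Throughout, $k$ is a field of characteristic zero and differential operators are $k$-linear.

\subsection{Purity and differential operators}

A ring map $B\to S$ is {\em pure} if $M\to M\otimes_BS$ is injective for every $B$-module $M$. This holds if $B$ is a direct summand of $S$ as a $B$-module. By means of the trace, a normal $k$-algebra is a direct summand of any module-finite extension domain.

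A $k$-algebra $B$ is {\em $D$-simple} if for every nonzero $f\in B$ there is a differential operator $\delta$ on $B$ with $\delta(f)=1$. The following is essentially \cite[Proposition 3.1]{Smith}. A proof is included because no grading or splitting is assumed for the embedding.

\begin{Lemma}\label{smith}
\begin{enumerate}
\item[{\rm (a)}] $D$-simplicity passes to localizations of a domain and to subalgebras that are direct summands.
\item[{\rm (b)}] Let $B$ be a finitely generated $\mathbb N$-graded algebra with $B_0=k$. If $B$ is a pure subring of a regular Noetherian ring $S$, then $B$ is $D$-simple.
\end{enumerate}
\end{Lemma}
\demo (a) Operators extend to localizations. An operator on the larger ring, followed by a splitting, restricts to an operator on the summand.

(b) Let $E$ be the injective hull of $B/B_+$. The socle of $E$ survives in $E\otimes_BS$, hence in $E\otimes_BT$, where $T$ is the completion of $S$ at a suitable maximal ideal. Thus $E\to E\otimes_BT$ is injective and has a $B$-linear left inverse. By adjunction one gets a $B$-linear map
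$$\pi:T\longrightarrow {\rm Hom}_B(E,E)=\textstyle\prod_iB_i,\qquad \pi(1)=1.$$
In particular, $B\to T$ is injective. Since the characteristic is zero, $T=K[[y_1,\ldots,y_N]]$ for a coefficient field $K$ containing $k$.

Let $f_e$ be the top degree component of $f\neq 0$. Some iterated partial derivative $\partial^\alpha f_e$ is a unit $u\in T$. Then $\pi\circ u^{-1}\partial^\alpha:B\to\prod_i B_i$ is a differential operator sending $f_e$ to $1$. Its homogeneous component of degree $-e$ is an operator on $B$ sending $f$ to $1$.
\qed

\medskip

Let $\delta$ be an operator of exact order $m$ on a domain $B=k[x_0,\ldots,x_d]/I$. Its {\em symbol} is the nonzero form of degree $m$
$$\sigma(x,\xi)=\frac{1}{m!}[\cdots[\delta,\xi],\ldots,\xi]\in B[\xi_0,\ldots,\xi_d],\qquad \xi=\textstyle\sum\xi_ix_i,$$
with $m$ commutators. Over the smooth locus it defines a function on the cotangent bundle. Operators lift uniquely along \'etale maps, compatibly with symbols.

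\subsection{Tools for Hankel matrices}

For $1\leq t\leq n$, set $d=t+n-2$ and
$$\mathcal H_{t,n}=(x_{i+j})_{0\leq i<t,\;0\leq j<n},\qquad R_{t,n}=k[x_0,\ldots,x_d]/I_t(\mathcal H_{t,n}).$$
By \cite[Lemme 2.3]{GP}, the minors of any fixed size of a generic Hankel matrix define one of these rings. The ring $R_{t,n}$ is a normal domain of dimension $2t-2$ (see \cite[Section 1]{CMSV}).

Let $\mathcal F_j$ be the space of binary forms of degree $j$ in $U,V$. A point $x$ will be regarded as the functional on $\mathcal F_d$ with $x(U^{d-i}V^i)=x_i$, so that covectors are binary forms $\xi\in\mathcal F_d$. For $l\in k^2$, let $\ev(l)$ denote evaluation at $l$, and let $[l,l']$ be the determinant of two vectors. Over an algebraically closed field, $X={\rm Spec}\,R_{t,n}$ is the closure of the set of sums of $t-1$ evaluations. The group $G=SL_2$ acts on it by $\gamma\cdot\ev(l)=\ev(\gamma l)$.

The partial derivatives of a Hankel determinant are the sums of the cofactors along the anti-diagonals (\cite[Proposition 1.3]{CMRS}). The version needed here is as follows.

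\begin{Lemma}\label{conormal}
Suppose that $\mathcal H_{t,n}(x)$ has rank $t-1$, with left kernel spanned by the coefficient vector of $g\in\mathcal F_{t-1}$. Then $X$ is smooth at $x$, with conormal space $g^2\mathcal F_{n-t}$.
\end{Lemma}
\demo For $p\in\mathcal F_{t-1}$ and $q\in\mathcal F_{n-1}$, the coefficients of $pq$ are the anti-diagonal sums of $(p_iq_j)$. Hence $p^T\mathcal H_{t,n}(x)q=x(pq)$. The right kernel thus contains $g\mathcal F_{n-t}$, and equals it by dimension. At a matrix of rank $t-1$, the differentials of the maximal minors span the linear forms $M\mapsto g^TMq$, with $q$ in the right kernel. On Hankel matrices these restrict to the space $g^2\mathcal F_{n-t}$, whose dimension $n-t+1$ is the codimension of $X$.
\qed

\medskip

The next fact is known (see \cite[Section 3.1]{Brogan}).

\begin{Lemma}\label{shrink}
For $t\geq 2$ one has $R_{t,n}[x_0^{-1}]\simeq R_{t-1,n-1}[y_0^{\pm1},y_1]$. In particular, if $R_{t,n}$ is $D$-simple then so is $R_{t-1,n-1}$.
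\end{Lemma}
\demo Put $x(z)=\sum x_iz^i$ and $y(z)=1/x(z)=\sum y_iz^i$. Then $y_0^{\pm1},y_1,\ldots,y_d$ are coordinates on the open set $x_0\neq 0$, and
$$y(z)y(w)\sum_{i,j}x_{i+j}z^iw^j=\frac{zy(w)-wy(z)}{z-w}=y_0-zw\sum_{i,j}y_{i+j+2}z^iw^j.$$
Read modulo $(z^t,w^n)$, this says that invertible row and column operations turn $\mathcal H_{t,n}$ into the block diagonal matrix with blocks $y_0$ and $-(y_{i+j+2})$. The isomorphism follows, and Lemma~\ref{smith} (a) gives the last assertion.
\qed

\section{The pure cases}\label{pure}

As in \cite[Section 4]{CMRS}, the argument rests on a Pl\"ucker relation and on quadratic equations of integral dependence. Geometrically it is the double cover of the chordal cubic by the flag threefold, for which no novelty is claimed.

\begin{Proposition}\label{positive}
If $t\leq 2$ or $t=n=3$, then $R_{t,n}$ is a direct summand of a polynomial ring over $k$.
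\end{Proposition}
\demo One has $R_{1,n}=k$, while $R_{2,n}$ is a Veronese subring of $k[U,V]$.

Let $C$ be the algebra of maximal minors of a generic $2\times 4$ matrix. Being a ring of $SL_2$-invariants, it is a direct summand of a polynomial ring. After renaming and rescaling the Pl\"ucker coordinates,
$$C=k[a_0,a_1,a_2,b_0,b_1,b_2]/(a_0b_2+a_2b_0-2a_1b_1).$$
The subring $T=k[a_ib_j]$ is the part of degree zero for $\deg a_i=1$, $\deg b_j=-1$. It is a direct summand of $C$ and a domain of dimension $4$.

The symmetric matrix with entries $M_{ij}=a_ib_j+a_jb_i$ has rank at most $2$. The Pl\"ucker relation reads $M_{02}=M_{11}$, which says exactly that $M$ is a Hankel matrix. This defines a map $R_{3,3}\to T$, which is finite because
$$(a_ib_j)^2-M_{ij}(a_ib_j)+\tfrac14M_{ii}M_{jj}=0.$$
Both rings are domains of dimension $4$, so the map is injective. It splits since $R_{3,3}$ is normal.
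\qed

\section{Operators of negative degree}\label{negative}

\begin{Lemma}\label{invariant}
Suppose that $t\geq 3$ and that $R_{t,n}$ is $D$-simple. Then, over the algebraic closure of $k$, there are a $G$-invariant element $f$ and a $G$-invariant operator $\delta$, homogeneous of degree $2-2d$, such that $\delta(f)=1$.
\end{Lemma}
\demo Let $f$ be the discriminant of $\sum\binom di x_iU^{d-i}V^i$. It is invariant of degree $2d-2$ and does not vanish at $\ev(1,0)+\ev(0,1)\in X$. Take an operator sending $f$ to $1$, keep its component of degree $2-2d$, and extend scalars. Operators of a given degree and bounded order form a finite dimensional rational $G$-module, on which evaluation at $f$ is equivariant. It remains to apply the Reynolds projection.
\qed

\medskip

In the two proofs below, one assumes $D$-simplicity, replaces $k$ by its algebraic closure and derives a contradiction from such a $\delta$.

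\subsection{Three rows}

\begin{Proposition}\label{three}
If $n\geq 5$, then $R_{3,n}$ is not $D$-simple.
\end{Proposition}
\demo Here $d\geq 6$. Let $m$ be the order of $\delta$ and $\sigma$ its symbol.

\smallskip

{\sc Step 1: the shape of the symbol.} Consider the $G$-equivariant map
$$GL_2\longrightarrow X,\qquad (l_1,l_2)\mapsto x=\ev(l_1)-\ev(l_2).$$
Its image consists of matrices of rank $2$, which are smooth points by Lemma~\ref{conormal}. Values and first derivatives at two distinct points of $\mathbb P^1$ are independent functionals on $\mathcal F_d$, so the map is \'etale.

Let $b_{ij}$ be $1/d$ times the derivative of $\xi$ at $l_i$ in the direction $l_j$. Up to nonzero constants, the $b_{ij}$ are the components of the pullback of $\xi$ in a $GL_2$-invariant frame. Thus $\sigma$ pulls back to a form in the $b_{ij}$ whose coefficients are $G$-invariant functions on $GL_2$, homogeneous of degree $d(2-2d)$. Therefore
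\begin{equation}\label{F}
[l_1,l_2]^{d(d-1)}\sigma(x,\xi)=F(b_{11},b_{12},b_{21},b_{22})
\end{equation}
for a nonzero form $F$ of degree $m$ with coefficients in $k$.

\smallskip

{\sc Step 2: degeneration.} For each $d$th root of unity $\zeta$, take
$$l_1=\eps^{-1/d}(1,\eps),\qquad l_2=\zeta\eps^{-1/d}(1,-\eps).$$
Then $x=(\ev(1,\eps)-\ev(1,-\eps))/\eps$ is polynomial in $\eps$. At $\eps=0$ it lies on the coordinate section where only $x_1$ survives. Since $[l_1,l_2]^d=(-2)^d\eps^{d-2}$, both sides of (\ref{F}) are divisible by $\eps$.

Choose $\xi(1,z)=1+c_1z+c_2z^2+c_3z^3$ with indeterminate $c_i$. Setting $y_i=c_i\eps^i$ and $\gamma_i=1-2i/d$, one finds
\begin{equation}\label{subst}
\begin{aligned}
\eps b_{11}&=1+y_1+y_2+y_3, &\quad \eps b_{12}&=\zeta(1+\gamma_1y_1+\gamma_2y_2+\gamma_3y_3),\\
\eps b_{22}&=1-y_1+y_2-y_3, &\quad \eps b_{21}&=\zeta^{-1}(1-\gamma_1y_1+\gamma_2y_2-\gamma_3y_3).
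\end{aligned}
\end{equation}
Give $y_i$ weight $i$. Define the {\em $\zeta$-order} of a form in the $b_{ij}$ to be the least weight of a monomial in its value on the right-hand sides of (\ref{subst}). As $F(\eps b)=\eps^mF(b)$, one has:
\begin{equation}\label{steep}
\mbox{for every $\zeta$, the $\zeta$-order of $F$ exceeds $\deg F$.}
\end{equation}

{\sc Step 3: restriction to a conic.} The linear form $b_{11}-b_{22}$ has $\zeta$-order $1$, so cancelling its powers from $F$ preserves (\ref{steep}). Now restrict to the plane $b_{11}=b_{22}$. This amounts to setting $y_1=-y_3$, which does not lower weights. One obtains a nonzero ternary form satisfying (\ref{steep}), with orders now computed in $y_2,y_3$.

On this plane, $b_{11}^2-b_{12}b_{21}$ takes the value
$$(8/d)\,y_2+(1-\gamma_2^2)\,y_2^2+(16/d^2)\,y_3^2,$$
of $\zeta$-order $2$. Cancelling its powers as well, one arrives at a ternary form $\bar F$ that satisfies (\ref{steep}) and is prime to this conic.

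By (\ref{subst}), $y_2,y_3$ are local coordinates on the plane at the point $(b_{11}:b_{12}:b_{21})=(1:\zeta:\zeta^{-1})$. Their weights are at most $3$, so $\bar F$ has multiplicity greater than $(\deg \bar F)/3$ there. These $d$ points lie on the conic. B\'ezout's theorem gives $2\deg\bar F>(d/3)\deg\bar F$, which is impossible for $d\geq 6$.
\qed

\subsection{Four rows}

Lemma~\ref{shrink} and Proposition~\ref{three} settle the sizes with $t\geq 3$ and $n\geq t+2$. The square and almost square matrices require a separate argument.

Let $d\geq 6$, $\kappa=(-1)^d$, and
$$\Lambda=k[A_1,A_2,A_3,\theta_1,\theta_2,\theta_3]/(\theta_1+\theta_2+\theta_3).$$
The field of fractions of $\Lambda$ is freely generated by
\begin{equation}\label{coords}
\beta=\kappa A_2-A_1,\quad u=\theta_2-\theta_1,\quad s=\frac{\kappa A_2+A_1}{\beta},\quad \chi=s+\frac{(d-1)\theta_3}{u},\quad A_3.
\end{equation}
Let $v_3$ be the monomial valuation giving these the weights $-1,-1,1,3,d-2$, respectively. Define $v_1,v_2$ by permuting the indices cyclically. Note that $v_i(A_i)=d-2$ and $v_i(A_j)=-1$ for $j\neq i$.

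\begin{Proposition}\label{inequality}
Let $P\in\Lambda$ be homogeneous in the $\theta$'s, homogeneous of degree $e$ in the $A$'s, and divisible by no $A_i$. Then
$$v_1(P)+v_2(P)+v_3(P)\leq \frac{3(d-2)}{d}\,e.$$
\end{Proposition}

The proof is deferred to the Appendix.

\begin{Theorem}\label{four}
If $n\geq 4$, then $R_{4,n}$ is not $D$-simple.
\end{Theorem}
\demo Again $d\geq 6$. The argument uses the classical device of radial parts. Call a map $\varphi:Z\to X$ from a smooth affine threefold a {\em slice} if the induced map $G\times Z\to X$ is \'etale. By uniqueness, the lift of $\delta$ to $G\times Z$ is $G$-invariant, so it restricts to an operator $\delta_Z$ on $k[Z]$. This is nonzero, as it sends $f\circ\varphi$ to $1$. Let $\sigma_Z$ be its symbol.

\smallskip

{\sc Step 1: the general slice.} Fix vectors with $[l_1,l_2]=[l_2,l_3]=[l_3,l_1]=1$, and map $W=(k^*)^3$ to $X$ by $w\mapsto\sum w_i\ev(l_i)$. The image consists of matrices of rank $3$, hence of smooth points. Values and first derivatives at three points are independent on $\mathcal F_d$, and a nonzero element of $\mathfrak{sl}_2$ cannot have all three $l_i$ as eigenvectors. It follows that $G\times W\to X$ has injective differential, so $W$ is a slice.

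Set $A_1=w_2w_3$, $A_2=w_3w_1$, $A_3=w_1w_2$, and write covectors on $W$ as $\sum\theta_i\,{\rm d}A_i/A_i$. Since $\delta_W$ has degree $2-2d$, its symbol is a form in the $\theta$'s whose coefficients are homogeneous Laurent polynomials of degree $1-d$ in the $A$'s. Write
$$\sigma_W=\theta^r\sigma',\qquad \theta=\theta_1+\theta_2+\theta_3,\qquad \theta\nmid\sigma',$$
and let $\bar\sigma\neq 0$ be the residue of $\sigma'$ modulo $\theta$. The goal of the next three steps is
\begin{equation}\label{regular}
v_i(\bar\sigma)\geq 0\qquad (i=1,2,3).
\end{equation}

{\sc Step 2: a slice through a coordinate section.} Consider
$$x(\tau,a,b)=(a,1,a\tau,\tau,a\tau^2,\tau^2,\ldots)+(0,\ldots,0,b).$$
For $\tau=\eps^2\neq 0$ this equals
\begin{equation}\label{three_points}
\frac{1+a\eps}{2\eps}\,\ev(1,\eps)-\frac{1-a\eps}{2\eps}\,\ev(1,-\eps)+b\,\ev(0,1),
\end{equation}
so it always lies in $X$. At $\tau=0$ only the entries $x_0,x_1,x_d$ survive. If moreover $b\neq 0$, the matrix has rank $3$, with $g=UV^2$. By Lemma~\ref{conormal}, the tangent space of $X$ there has coordinates $(x_0,x_1,x_2,x_3,x_{d-1},x_d)$. The derivatives in $a,b,\tau$ are
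$$(1,0,0,0,0,0),\quad (0,0,0,0,0,1),\quad (0,0,a,1,0,0).$$
The Lie algebra of $G$ acts through the vector fields with components $ix_{i-1}$, $(d-2i)x_i$ and $(d-i)x_{i+1}$, which give
$$(0,a,2,0,0,0),\quad (da,d-2,0,0,0,-db),\quad (d,0,0,0,b,0).$$
These six vectors are independent. Hence some affine neighborhood $Z$ of $(\tau,a,b)=(0,0,1)$ is a slice. Write its covectors as $p_\tau\,{\rm d}\tau+p_a\,{\rm d}a+p_b\,{\rm d}b$. Then
$$\sigma_Z\in\mathcal O[p_\tau,p_a,p_b],\qquad \mathcal O=k[\tau,a,b]_{(\tau)}.$$

{\sc Step 3: comparison of the slices.} Three pairwise independent vectors $l_1',l_2',l_3'$ can be rescaled, at the cost of a square root, and then moved by $G$ to $l_1,l_2,l_3$. This carries a sum $\sum w_i'\ev(l_i')$ with nonzero weights to a point of $W$ with $A_3=w_1'w_2'[l_1',l_2']^d$, and similarly for the cyclic permutations of the indices.

Applied to (\ref{three_points}), this gives a dominant \'etale map $Z^\circ\to Z$ and maps $h:Z^\circ\to W$, $\gamma:Z^\circ\to G$ with the following property: $(\gamma',z)\mapsto(\gamma'\gamma(z),h(z))$ is a map $G\times Z^\circ\to G\times W$ of \'etale $X$-schemes. Such a map is \'etale and intertwines the lifts of $\delta$. Thus $\sigma_Z=\sigma_W$ under the change of coordinates
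$$A_1=-\frac{b(1-a\eps)}{2\eps},\quad A_2=\kappa\,\frac{b(1+a\eps)}{2\eps},\quad A_3=-\kappa(1-a^2\eps^2)(2\eps)^{d-2}.$$
In particular, $\beta=b/\eps$ and $s=a\eps$. Logarithmic differentiation yields
\begin{equation}\label{momenta}
\begin{gathered}
bp_b=\theta_1+\theta_2,\qquad p_a=\eps\,\frac{\theta_2-\theta_1-s(\theta_1+\theta_2+2\theta_3)}{1-s^2},\\
2\tau p_\tau=(d-2)\theta_3-bp_b+ap_a.
\end{gathered}
\end{equation}
Therefore $(d-2)\theta=(d-1)bp_b+2\tau p_\tau-ap_a$. The coefficient of $p_b$ is a unit of $\mathcal O$, so division by $\theta$ and reduction modulo $\theta$ can both be performed over $\mathcal O$. Hence $\bar\sigma\in\mathcal O[p_\tau,p_a]$.

\smallskip

{\sc Step 4: the valuation.} Modulo $\theta$, the formulas (\ref{momenta}) give
$$(d-1)\theta_3=2\eps^2p_\tau-ap_a,\qquad u=(1-s^2)p_a/\eps+s\theta_3,$$
$$u\chi=\eps^2(2p_\tau-a^3p_a+a^2\theta_3).$$
Thus the five elements in (\ref{coords}) have $\eps$-adic orders $-1,-1,1,3,d-2$. The leading coefficient of $A_3$ is a constant, and those of the other four are
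$$b,\qquad p_a,\qquad a,\qquad \frac{2p_\tau}{p_a}-\frac{d}{d-1}\,a^3.$$
These are algebraically independent, so the leading terms of distinct monomials of equal weight cannot cancel. The $\eps$-adic order is therefore $v_3$, whence $v_3(\bar\sigma)\geq 0$. Numbering the three summands of (\ref{three_points}) in the other two cyclic ways gives the rest of (\ref{regular}).

\smallskip

{\sc Step 5: conclusion.} Multiply $\bar\sigma$ by a Laurent monomial in the $A$'s so as to obtain $P\in\Lambda$ divisible by no $A_i$. If $P$ has degree $e\geq 0$, the monomial has degree $e+d-1$. Since $\sum_iv_i(A_j)=d-4$ for each $j$, (\ref{regular}) and Proposition~\ref{inequality} give
$$(d-4)(e+d-1)\leq\sum_iv_i(P)\leq\frac{3(d-2)}{d}\,e.$$
This is impossible, because $d(d-4)-3(d-2)=(d-1)(d-6)\geq 0$.
\qed

\section{The main theorem and its consequences}\label{consequences}

\subsection{The answer to the purity question}

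\begin{Theorem}\label{main}
Let $k$ be a field of characteristic zero and let $1\leq t\leq n$.
\begin{enumerate}
\item[{\rm (a)}] If $t\leq 2$ or $t=n=3$, then $R_{t,n}$ is a direct summand of a polynomial ring.
\item[{\rm (b)}] If $t\geq 3$ and $t+n\geq 8$, then $R_{t,n}$ is not $D$-simple and is not a pure subring of any regular Noetherian ring.
\end{enumerate}
In particular, the $m\times m$ generic Hankel determinant defines a pure subring of a polynomial ring if and only if $m\leq 3$.
\end{Theorem}
\demo Item (a) is Proposition~\ref{positive}. For (b), by Lemma~\ref{smith} (b) it suffices to exclude $D$-simplicity. When $t=3$ this is Proposition~\ref{three}. When $t\geq 4$, the $D$-simplicity of $R_{t,n}$ would imply that of $R_{4,n-t+4}$ by Lemma~\ref{shrink}, contrary to Theorem~\ref{four}.
\qed

\medskip

Thus no ring in (b) is the ring of invariants of a reductive group acting on a smooth affine variety.

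\subsection{Related varieties}

\begin{Corollary}
Let $r\geq 2$, $d\geq\max\{6,2r\}$ and $N\geq 1$. Let $B$ be the homogeneous coordinate ring of the variety of secant $(r-1)$-planes to the $d$th Veronese embedding of $\mathbb P^N$. Then $B$ is neither $D$-simple nor a pure subring of a regular ring.
\end{Corollary}
\demo The affine cone is the closure of the set of sums of $r$ $d$th powers. Hence the coordinate inclusion and projection $k^2\to k^{N+1}\to k^2$ exhibit $R_{r+1,d-r+1}$ as an algebra retract of $B$. Apply Lemma~\ref{smith} and Theorem~\ref{main} (b).
\qed

\medskip

The variety $\mathcal Y(d)$ of \cite[Section 2]{BBFJLS} is an irreducible normal complex affine fourfold with an isolated symplectic singularity. Its coordinate ring is generated by nonzero elements $q,Q,e$ of degree $2$ and $b_0,\ldots,b_d$ of degree $d-2$, with relations
$$eb_i=qb_{i+1}+Qb_{i-1},\qquad b_ib_j-b_{i-1}b_{j+1}=q^{d-j-1}Q^{i-1}\psi_{j-i}$$
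for $1\leq i\leq j\leq d-1$. Here $\psi_l$ is a form in $q,Q,e$ congruent to $e^l$ modulo $qQ$.

\begin{Corollary}
For $d\geq 6$, the ring $\mathbb C[\mathcal Y(d)]$ is neither $D$-simple nor a pure subring of a regular ring.
\end{Corollary}
\demo The first relations put $(Q,-e,q)$ in the left kernel of $\mathcal H_{3,d-1}(b)$, so there is a map $R_{3,d-1}\to\mathbb C[\mathcal Y(d)]$. The second relations, with $(i,j)=(1,1)$, $(d-1,d-1)$ and $(1,d-1)$, show that $q,Q,e$ are nilpotent modulo the $b$'s. Hence the map is finite. It is injective by dimension and split by the trace. Conclude as before.
\qed

\subsection{The remaining size}

\begin{Remark}\rm
The proof of Proposition~\ref{three} cannot be extended to the size $3\times 4$, where $d=5$. Quaternary forms of degree $m$ depend on $m^3/6+O(m^2)$ parameters, while (\ref{steep}) imposes at most $5m^3/36+O(m^2)$ linear conditions. Hence (\ref{steep}) has nonzero solutions for large $m$.
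\end{Remark}

The following problems are not settled here.

\begin{Question}\rm
Is $R_{3,4}$ a pure subring of a polynomial ring? Does the assertion on purity in Theorem~\ref{main} (b) hold in positive characteristic?
\end{Question}

\section{Appendix}

{\sc Proof of Proposition~\ref{inequality}.} The plan is to restrict $P$ to the coordinate section $A_3=0$, where each of the three valuations forces vanishing at one point of $\mathbb P^1\times\mathbb P^1$, and to pass a curve through the three points.

Write $\Lambda=\Lambda_0[A_3]$, where $\Lambda_0=k[A_1,A_2,u,\theta_3]$, and note that
$$\theta_1=-(u+\theta_3)/2,\qquad \theta_2=(u-\theta_3)/2.$$
A nonzero $Q\in\Lambda_0$ of bidegree $(e,m)$ equals $\beta^eu^m$ times a polynomial in $s,\chi$ of least weight $e+m+v_3(Q)$. Consider a polynomial curve
$$(A_1,A_2,u,\theta_3)=(A_1(\rho),A_2(\rho),1,\rho)$$
along which $\beta(0)\neq 0$ and $s=-(d-1)\rho+O(\rho^3)$, that is, $\chi=O(\rho^3)$. Along any such curve,
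\begin{equation}\label{contact}
{\rm ord}_{\rho=0}\,Q\geq e+m+v_3(Q).
\end{equation}

Set
$$\Psi_3=\beta u\chi=\kappa A_2\big(u+(d-1)\theta_3\big)+A_1\big(u-(d-1)\theta_3\big),$$
and define $\Psi_1,\Psi_2$ by permuting the indices cyclically, recalling that $u=\theta_2-\theta_1$.

\begin{Lemma}\label{ideal}
For each $i$, $P$ belongs to the ideal generated by the products $A_i^j\Psi_i^\alpha$ with $j,\alpha\geq 0$ and $(d-2)j+\alpha\geq v_i(P)$.
\end{Lemma}
\demo One may take $i=3$. The form $\Psi_3$ is irreducible and $v_3(\Psi_3)=1$. Its zero set in $\mathbb P^1\times\mathbb P^1$ is parametrized by
$$A_1=-1-(d-1)\rho,\qquad \kappa A_2=1-(d-1)\rho,$$
a curve of the above kind. If $Q\in\Lambda_0$ has bidegree $(e,m)$ and is not a multiple of $\Psi_3$, it restricts to a nonzero polynomial of degree at most $e+m$. Then $v_3(Q)\leq 0$ by (\ref{contact}). Consequently, the multiplicity of $\Psi_3$ as a factor of any nonzero bihomogeneous $Q\in\Lambda_0$ is at least $v_3(Q)$.

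Now write $P=\sum_jA_3^jP_j$ with $P_j\in\Lambda_0$. Since $v_3$ is monomial in the generators (\ref{coords}), one has $v_3(P_j)\geq v_3(P)-(d-2)j$, and the assertion follows.
\qed

\medskip

Put $c=(d+2)/(d-2)$ and $\lambda_\pm=u\pm c\,\theta_3$. Modulo $A_3$,
\begin{equation}\label{section}
\begin{aligned}
\Psi_1&\equiv A_2\big(\theta_3-\theta_2-(d-1)\theta_1\big)=\tfrac{d-2}{2}\,A_2\lambda_+,\\
\Psi_2&\equiv \kappa A_1\big(\theta_1-\theta_3+(d-1)\theta_2\big)=\tfrac{d-2}{2}\,\kappa A_1\lambda_-.
\end{aligned}
\end{equation}
On $\Lambda_0=k[A_1,A_2,\lambda_+,\lambda_-]$, let $\nu_1$ and $\nu_2$ be the monomial valuations with weights $(d-2,0,1,0)$ and $(0,d-2,0,1)$, respectively.

\begin{Lemma}\label{edge}
Every nonzero $Q\in\Lambda_0$ of bidegree $(e,m)$ satisfies
$$v_3(Q)+\frac{\nu_1(Q)+\nu_2(Q)}{d-2}\leq e.$$
\end{Lemma}
\demo Let $c'=d-1-c$ and
$$N=A_1(u-c\theta_3)(u-c'\theta_3)+\kappa A_2(u+c\theta_3)(u+c'\theta_3).$$
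As $c,c'$ are positive rational numbers, the coefficients of $A_1$ and $A_2$ are coprime, so $N$ is irreducible. Both sides of the required inequality are additive on products, so two cases suffice.

\smallskip

{\sc Case 1:} $Q=N$. Since $\Psi_3\nmid N$, the previous proof gives $v_3(N)\leq 0$. The monomials of $N$ not involving $A_1$ show that $\nu_1(N)\leq 2$, and likewise $\nu_2(N)\leq 2$. The left side is thus at most $4/(d-2)\leq 1=e$.

\smallskip

{\sc Case 2:} $N\nmid Q$. Parametrize the zero set of $N$ by $u=1$, $\theta_3=\rho$ and
$$A_1=-(1+c\rho)(1+c'\rho),\qquad \kappa A_2=(1-c\rho)(1-c'\rho).$$
Then $Q$ restricts to a nonzero polynomial of degree at most $2e+m$. One has $\beta=2(1+cc'\rho^2)$ and $s=-(d-1)\rho/(1+cc'\rho^2)$, so (\ref{contact}) applies at $\rho=0$. Both $A_1$ and $\lambda_+$ vanish at $\rho=-1/c$, hence $Q$ vanishes there to order at least $\nu_1(Q)/(d-2)$. Similarly, its order at $\rho=1/c$ is at least $\nu_2(Q)/(d-2)$. Adding up,
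$$e+m+v_3(Q)+\frac{\nu_1(Q)+\nu_2(Q)}{d-2}\leq 2e+m,$$
as required.
\qed

\medskip

To finish, let $Q$ be the restriction of $P$ to $A_3=0$. It is nonzero, of degree $e$ in $A_1,A_2$, and $v_3(Q)\geq v_3(P)$. By Lemma~\ref{ideal} and (\ref{section}), $\nu_1(Q)\geq v_1(P)$ and $\nu_2(Q)\geq v_2(P)$. Lemma~\ref{edge} then gives
$$v_3(P)+\frac{v_1(P)+v_2(P)}{d-2}\leq e.$$
Adding this to its two cyclic permutations yields $\frac{d}{d-2}\sum_iv_i(P)\leq 3e$.
\qed

\begin{thebibliography}{99}

\bibitem{BBFJLS} G. Bellamy, C. Bonnaf\'e, B. Fu, D. Juteau, P. Levy and E. Sommers, A new family of isolated symplectic singularities with trivial local fundamental group, arXiv:2112.15494.

\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, Differential operators on a cubic cone, Russian Math. Surveys {\bf 27} (1972), 169--174.

\bibitem{Brogan} D. Brogan, Invariants of the singularities of secant varieties of curves, arXiv:2408.16736.

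\bibitem{CMSV} A. Conca, M. Mostafazadehfard, A. K. Singh and M. Varbaro, Hankel determinantal rings have rational singularities, Adv. Math. {\bf 335} (2018), 111--129.

\bibitem{CMRS} R. Cunha, M. Mostafazadehfard, Z. Ramos and A. Simis, Coordinate sections of generic Hankel matrices, arXiv:2005.02909.

\bibitem{Eisenbud} D. Eisenbud, Linear sections of determinantal varieties, Amer. J. Math. {\bf 110} (1988), 541--575.

\bibitem{GP} L. Gruson and C. Peskine, Courbes de l'espace projectif: vari\'et\'es de s\'ecantes, in {\em Enumerative Geometry and Classical Algebraic Geometry}, Progr. Math. {\bf 24}, Birkh\"auser, 1982, 1--31.

\bibitem{Hsiao} J.-C. Hsiao, A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings, J. Algebra Appl. {\bf 14} (2015).

\bibitem{Mallory} D. Mallory, Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity, arXiv:2002.11010.

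\bibitem{RS} C. Raicu and S. V Sam, Hermite reciprocity and Schwarzenberger bundles, arXiv:2106.04495.

\bibitem{SZ} J. Singh and N. P. Zade, Hankel determinantal ring have $F$-regular singularities, arXiv:2608.17435.

\bibitem{Smith} K. E. Smith, The $D$-module structure of $F$-split rings, Math. Res. Lett. {\bf 2} (1995), 377--386.

\bibitem{Watanabe} J. Watanabe, Hankel matrices and Hankel ideals, Proc. School Sci. Tokai Univ. {\bf 32} (1997), 11--21.

\end{thebibliography}

\end{document}
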